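\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\add}{add}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stanley decompositions of full depth for modules of covariants}
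\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be one of the classical groups $\GL(V)$, $\Or(V)$, $\Sp(V)$, acting on a direct sum $W$ of copies of $V$ and $V^*$. Erickson and Hunziker described Stanley decompositions of the modules of covariants for $W$, but the dimensions of their Stanley spaces can fall arbitrarily far below the depth. We construct decompositions without this defect. For every Cohen--Macaulay module of covariants whose type is a tensor product of exterior powers, we give one explicit set of generators that yields both a Hironaka decomposition and a Stanley decomposition with all spaces of maximal dimension. The generators are indexed by marked families of nonintersecting lattice paths, uniformly for the three groups. For Cohen--Macaulay modules of irreducible type, we obtain Stanley decompositions whose defect is bounded independently of $W$, and Hironaka decompositions that are explicit up to linear algebra problems of bounded size. Finally, every module of covariants of irreducible type is a summand of one with the same depth and an explicit Stanley decomposition attaining that depth.
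\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Modules of covariants}

Given representations $W$ and $U$ of a complex reductive group $H$, the $H$-equivariant polynomial maps $W\to U$ form a graded module $M_U$ over the invariant ring $R=\C[W]^H$, called the \emph{module of covariants} of type $U$. We work in Weyl's setting: $\dim V=N$, and either $H=\GL(V)$ and $W=V^{*p}\oplus V^q$, or $H=\Or(V),\Sp(V)$ and $W=V^n$. Then $R$ is generated by quadratic contractions $f_{ij}$. We write $M_\sigma$ for the module whose type is the irreducible representation $U_\sigma$.

If $M_U$ is Cohen--Macaulay, then it has a \emph{Hironaka decomposition}
\[
M_U=\bigoplus_\gamma \C[\theta_1,\ldots,\theta_{\dim R}]\,\eta_\gamma .
\]
It is known which $M_\sigma$ are Cohen--Macaulay, because their minimal free resolutions are known \cite{EnH,EW,SSW}; see also \cite{AH}. Erickson and Hunziker \cite{EH} report that they first set out to write down Hironaka decompositions of these modules, and then turned to a more flexible kind of decomposition.

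\subsection*{Stanley decompositions and depth}

In this paper a \emph{Stanley decomposition} is a finite direct sum
\begin{equation}\label{SD}
M_U=\bigoplus_\gamma \C[f_{ij}:(i,j)\in \F_\gamma]\,\eta_\gamma ,
\end{equation}
where each summand is free over a polynomial ring in the listed $f_{ij}$, and each $\eta_\gamma$ is homogeneous in every vector and covector argument. The summands are the \emph{Stanley spaces}, and $\#\F_\gamma$ is the \emph{dimension} of a summand. The main theorem of \cite{EH} gives such a decomposition of $M_\sigma$, for all $\sigma$ if $H=\GL(V)$ or $\Sp(V)$, and for exterior powers if $H=\Or(V)$. It is indexed by \emph{jellyfish}, which are lattice path families with a tableau attached.

The usual measure of quality for \eqref{SD} is the smallest dimension of a Stanley space. Stanley \cite[Conj.~5.1]{St} conjectured that for multigraded modules this can be made at least the depth. With one grading and arbitrary linear forms as variables, this follows from the work of Baclawski and Garsia \cite{BG}. With a fine grading and prescribed variables, it fails even for Cohen--Macaulay Stanley--Reisner rings \cite{DGKM}.

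The decompositions in \cite{EH} are far from Stanley's bound. For instance, $M_V$ is Cohen--Macaulay when $N<p,q$ or $N<n$, yet its jellyfish decomposition contains a space of dimension $\dim R-(q-N)$ or $\dim R-(n-N)$, respectively.

\subsection*{Main result: a nontechnical overview}

The loss in \cite{EH} occurs because the tableau is attached at the ends of the lattice paths and can force them to stop early. We instead distribute the tensor factors of $U$ along the paths, one on each antidiagonal of the grid. A factor $\Lambda^cV$ is recorded by marking $c$ of the $N$ steps that leave its antidiagonal.

\begin{thm*}[See Theorem~\ref{thm:main} and Remark~\ref{rem:range}]
Let $N<p,q$ or $N<n$. Let $U$ be a tensor product of exterior powers of $V$ and $V^*$ such that $M_U$ is Cohen--Macaulay. Then
\[
M_U=\bigoplus_{\J}\C[f_{ij}:(i,j)\in\F(\J)]\,\varphi_\J=\bigoplus_{\J}\C[\theta]\,\varphi_\J ,
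\]
where $\J$ runs over the marked jellyfish of Definition~\ref{def:jelly}. Every set $\F(\J)$ has $\dim R$ elements. The covariants $\varphi_\J$ and the parameters $\theta$ are given by explicit formulas.
\end{thm*}

The first sum has Stanley spaces of the largest possible dimension, and hence the smallest possible number of them. The second is a Hironaka decomposition. Every Cohen--Macaulay $M_\sigma$ is a summand of one of these modules. The theorem applies directly to all the non-free orthogonal modules treated in \cite{EH}.

For a small example, let $H=\Sp_2$, $n=4$, $U=V$, and let $[ij]$ be the symplectic pairing of $v_i$ and $v_j$. Put $Q=\C\big[[13],[14],[23],[24]\big]$. There are two path families, each with two markings, and
\begin{equation}\label{introex}
M_V=Q\big[[12]\big]v_1\oplus Q\big[[12]\big]v_2\oplus Q\big[[34]\big]v_3\oplus Q\big[[34]\big]v_4 .
\end{equation}
The decomposition in \cite{EH} has seven spaces, of dimensions $3$, $4$ and $5$.

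The proof is in Section~\ref{sec:proof}. We prove independence by restricting to subspaces of $W$ on which some $f_{ij}$ factors, much as in Knutson's co-transition recursion \cite{Kn}. We prove spanning by a count in the style of Gessel--Viennot \cite{GV} and Stembridge \cite{Ste}. For $\GL(V)$, parameters of the kind we use go back to Roth \cite{Ro} and Forbes--Shpilka \cite{FS}. Tensor products of exterior powers are also the types used by Buchweitz, Leuschke and Van den Bergh \cite{BLV}, who proved Cohen--Macaulayness results for them in all characteristics.

\subsection*{Applications in this paper}

Suppose that $M_\sigma$ is Cohen--Macaulay, which holds for fixed $\sigma$ once $p,q$ or $n$ are large. For $\GL(V)$, Corollary~\ref{cor:GL} gives an explicit Stanley decomposition of $M_\sigma$ itself with all dimensions at least $\dim R-\sum_u(\sigma_1-\sigma_u)$. For $\Or(V)$ and $\Sp(V)$, Theorem~\ref{thm:irr} gives the bound $\dim R-N(\sigma_1+1)$. Thus the defect no longer grows with $W$. For all three groups, Theorem~\ref{thm:irr} also selects a Hironaka basis of $M_\sigma$ by a condition on the last few steps of the paths.

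Theorem~\ref{thm:depth} needs no hypothesis on $\sigma$, $p$, $q$ or $n$. It gives a tensor product $U^\sigma\supseteq U_\sigma$ whose module has the same depth as $M_\sigma$, together with an explicit decomposition satisfying Stanley's bound.

\subsection*{Complications with irreducible types}

One would like to have Stanley's bound for every $M_\sigma$ itself, and a closed rule for a Hironaka basis whenever $M_\sigma$ is Cohen--Macaulay. We do not prove either statement for general $\sigma$. Remark~\ref{rem:obstruction} shows that, already for the adjoint representation of $\GL_2$, the bound cannot be reached by grouping the standard monomials of a minimal presentation.

\section{Classical invariant theory and depth}

\subsection*{The functions $f_{ij}$ and $\theta_{d,r}$}

For $H=\GL(V)$, a point of $W$ consists of covectors $v_1^*,\ldots,v_p^*$ and vectors $v_1,\ldots,v_q$. For the other two groups, let $b$ be the invariant form and put $v_i^*=b(v_{n+1-i},-)$. In all cases set $f_{ij}=v_i^*(v_j)$. Then $R$ is generated by the $f_{ij}$ with $(i,j)\in\PP$, where $\PP$ is the set of pairs of positive integers described in the following table.
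\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
H&\PP&m&\chi&\text{admissible }\nu&\dim R\\ \hline
\GL(V)&i\le p,\ j\le q&p+q-2N&\det^{p-N}&((p-N)^N)&N(p+q-N)\\
\Or(V)&i+j\le n+1&n-N+1&1&\text{even rows}&Nn-\binom N2\\
\Sp(V)&i+j\le n&n-N-1&1&\text{even columns}&N(n-1)-\binom N2\\ \hline
\end{array}
\]
The table also defines an integer $m$, a character $\chi$ of $H$, and the \emph{admissible} partitions. Except in Proposition~\ref{prop:pd} and Section~\ref{sec:depth}, we assume
\begin{equation}\label{range}
p,q\ge N\ \ (\GL),\qquad n\ge N\ \ (\Or),\qquad n\ge N+1\ \ (\Sp).
\end{equation}
We regard $M_U$ as a module over $S=\C[z_{ij}:(i,j)\in\PP]$ through $z_{ij}\mapsto f_{ij}$, and write $P(M_U;t)$ for its Hilbert series.

Points $(i,j)$ are drawn in matrix coordinates. \emph{Antidiagonal $d$} consists of the points with $i,j\ge1$ and $i+j=d+1$, and $\DD_d$ is its intersection with $\PP$. Define
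\[
\theta_{d,r}=\sum_{(i,j)\in\DD_d}i^{\,r-1}f_{ij},\qquad 1\le r\le\min\{N,\#\DD_d\}.
\]
There are $\dim R$ of these elements, and $\C[\theta]$ denotes the algebra they generate.

\subsection*{The spaces $A_\nu$}

Fix a basis $e_1,\ldots,e_N$ of $V$. For $\Or(V)$ take it orthonormal. For $\Sp(V)$ take $b(e_{2a-1},e_{2a})=1$, with different pairs orthogonal. \emph{Weights} always refer to the diagonal torus of $\GL(V)$, and are compared in the dominance order. For $I\subseteq[N]=\{1,\ldots,N\}$, let $e_I=\bigwedge_{u\in I}e_u$, and let $\epsilon_I$ be its weight.

For a partition $\nu$ with at most $N$ parts and column lengths $\nu'_h$, put
\[
A_\nu=\bigotimes_{h\ge1}\Lambda^{\nu'_h}V,\qquad e_\nu=\bigotimes_{h\ge 1}e_{[\nu'_h]}.
\]
All weights of $A_\nu$ are $\le\nu$, and $e_\nu$ spans the weight space of weight $\nu$. It generates the Schur module $\mathbb S_\nu V\subseteq A_\nu$.

Suppose that $\nu+\epsilon_J$ is a partition, with $r_h$ new boxes in column $h$. Define the $\GL(V)$-equivariant map
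\[
\add_J:A_\nu\otimes\Lambda^{\#J}V\longrightarrow A_{\nu+\epsilon_J}
\]
by applying the comultiplication $\Lambda^{\#J}V\to\bigotimes_h\Lambda^{r_h}V$ and then taking wedge products column by column. On $e_\nu\otimes e_J$, only one term of the comultiplication survives, so $\add_J(e_\nu\otimes e_J)=\pm e_{\nu+\epsilon_J}$.

It is classical that $\chi$ occurs once in $\mathbb S_\nu V$ if $\nu$ is admissible, and does not occur otherwise \cite[\S5.7]{GW}. For admissible $\nu$, define an $H$-equivariant map $\Psi_\nu:A_\nu\to\chi$ as follows. For $\GL(V)$, multiply the determinants of the columns. For $\Or(V)$, pair column $2h-1$ with column $2h$ by the Gram determinant, and multiply over $h$. For $\Sp(V)$, multiply the Pfaffians of the Gram matrices of the columns. In each case $\Psi_\nu(e_\nu)=1$.

\subsection*{The depth of $M_\sigma$}

For $\Or(V)$ and $\Sp(V)$, the label $\sigma$ is a partition. For $\GL(V)$ it is a highest weight $\sigma_1\ge\cdots\ge\sigma_N$, whose positive and negative parts give partitions $\sigma^+$ and $\sigma^-$. For a partition $\lambda$ and an integer $a$, put
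\[
w(\lambda,a)=\#\{j\ge1: j-\lambda'_j\le a\}.
\]
Write $w=w(\sigma,m)$ for $\Or(V)$ and $\Sp(V)$. For $\GL(V)$ write $w^+=w(\sigma^+,p-N)$ and $w^-=w(\sigma^-,q-N)$. The following is a consequence of known results.

\begin{prop}\label{prop:pd}
If $M_\sigma\ne0$, then $\pd_SM_\sigma=\#\PP-\dep M_\sigma$ equals $w^+w^-$, $\binom w2$, or $\binom{w+1}2$, for $H=\GL(V)$, $\Or(V)$, or $\Sp(V)$, respectively.
\end{prop}

\begin{proof}
We use the main theorems of \cite[\S\S3--5]{SSW}, in their Weyl group form.

For $\Sp(V)$, let $\rho_j=-N/2-j$. For a finite set $K$ of positive integers, negate the entries of $\sigma'+\rho$ indexed by $K$, sort, and write the result as $\lambda'+\rho$. The theorem says that $\operatorname{Tor}^S(M_\sigma,\C)$ is the sum of the modules $\mathbb S_\lambda\C^n$, placed in homological degree $\sum_{j\in K}j$. For $\Or(V)$ the same holds with $\rho_j=1-N/2-j$, with $\#K$ even, and with degree $\sum_{j\in K}(j-1)$. In both cases $\lambda'_1\le n$ if and only if $K\subseteq[w]$.

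For $\GL(V)$, let $\rho_j=(1-N)/2-j$. One negates and exchanges the entries of $(\sigma^\pm)'+\rho$ indexed by sets $K^\pm$ of equal size. The resulting term $\mathbb S_{\lambda^+}\C^q\otimes\mathbb S_{\lambda^-}\C^p$ lies in degree $\sum_{K^+}j+\sum_{K^-}j-\#K^+$. It is nonzero if and only if $K^\pm\subseteq[w^\pm]$.

Maximizing the degree gives the three formulas.
\end{proof}

Assume \eqref{range}, with $N<p,q$ for $\GL(V)$. It follows that $M_\sigma$ is Cohen--Macaulay if and only if
\begin{equation}\label{CM}
N-q\le\sigma_N\le\sigma_1\le p-N\ \ (\GL),\qquad\qquad \sigma_1\le m\ \ (\Or,\Sp).
\end{equation}

\section{Main result: decompositions via marked jellyfish}

\subsection*{Uniform construction}

Fix a partition $\tau$ with at most $N$ parts and $\tau_1\le m$. If $H=\Or(V)$, assume $\tau_1<m$. Fix integers $0\le c_d\le N$ for $1\le d<N+m$, with $c_d=0$ for $d<N+\tau_1$. Put
\begin{equation}\label{U}
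X=\mathbb S_\tau V\otimes\bigotimes_d\Lambda^{c_d}V,\qquad U=X^*\otimes\chi .
\end{equation}
Thus $X$ has $m-\tau_1$ arbitrary exterior factors. The main case is $\tau=0$.

We use lattice paths that may begin west of $\PP$. From a point in a column $j\le0$, a path steps east or southeast. From a point in a column $j\ge1$, it steps east or south.

\begin{defi}\label{def:jelly}
A \emph{marked jellyfish} $\J$ consists of pairwise disjoint paths $\mathbf L_1,\ldots,\mathbf L_N$ and \emph{marks} $I_d\subseteq[N]$ with $\#I_d=c_d$, subject to two conditions.
\begin{enumerate}
\item The path $\mathbf L_u$ starts at $(1,1-\mu_u)$, where $\mu_u=\tau_u+N-u$.
\item The path $\mathbf L_u$ ends on antidiagonal $N+m$, in row $\nu_u+N+1-u$, where $\nu$ is an admissible partition.
\end{enumerate}
Let $\F(\J)$ consist of the points of $\PP$ that lie on a path or beyond antidiagonal $N+m$. Let $J_d$ be the set of $u$ such that $\mathbf L_u$ steps south from antidiagonal $d$. Put
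\[
\deg\J=\#\{\text{east steps from columns }j\le0\}+\sum_d\#(I_d\mathbin{\triangle}J_d),
\]
where $\triangle$ is the symmetric difference.
\end{defi}

Points of $\PP$ beyond antidiagonal $N+m$ exist only for $\GL(V)$. For $\Or(V)$, the last step of each path leaves $\PP$.

We traverse the paths in \emph{rounds}. First come the \emph{tentacle rounds} $j=1-\mu_1,\ldots,0$, in which each path meeting column $j$ takes its step from that column. Then come the \emph{body rounds} $d=1,\ldots,N+m-1$, in which each path meeting antidiagonal $d$ takes its step from that antidiagonal. The other paths wait. All paths move in body round $d$ once $d\ge N+\tau_1$.

Between rounds, the current points form a \emph{state} $\s=((i_u,j_u))_{u\in[N]}$. Its \emph{shape} $\nu$ is given by
\[
\nu_u=i_u+\max\{1-j_u,0\}-(N+1-u).
\]
Disjoint paths keep their order, so $\nu$ is a partition. The initial shape is $\tau$ and the final shape is admissible. A tentacle round removes a box from row $u$ whenever $\mathbf L_u$ steps east. Body round $d$ adds $\epsilon_{J_d}$.

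\subsection*{The covariants $\varphi_\J$}

Fix a point of $W$ and a tensor $\xi\otimes\bigotimes_d\xi_d\in X$. We carry along an element $a\in A_\nu$, where $\nu$ is the current shape, beginning with $a=\xi$.
\begin{itemize}
\item In a tentacle round, for each $u$ such that $\mathbf L_u$ steps east, contract tensor factor number $\nu_u$ of $a$ with $v^*_{i_u}$.
\item In body round $d$, replace $a$ by $\add_{J_d}(a\otimes\omega_d)$, where
\[
\omega_d=\Big(\bigwedge_{u\in J_d\setminus I_d}v_{j_u}\Big)\wedge\Big(\prod_{u\in I_d\setminus J_d}\iota(v^*_{i_u})\Big)\xi_d .
\]
\item After the last round, apply $\Psi_\nu$.
\end{itemize}
Here $\iota$ denotes contraction, products are taken in increasing order of $u$, and $(i_u,j_u)$ is the position before the round. Every operation is $H$-equivariant, so this defines an element $\varphi_\J\in M_U$. It is homogeneous in each argument, and its degree is $\deg\J$.

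\subsection*{Main result}

\begin{thm}\label{thm:main}
Let $H=\GL(V)$, $\Or(V)$, or $\Sp(V)$. Assume \eqref{range}, and let $U$ be as in \eqref{U}.
\begin{enumerate}
\item[(a)] There is a Stanley decomposition, indexed by all marked jellyfish,
\[
M_U=\bigoplus_\J\C[f_{ij}:(i,j)\in\F(\J)]\,\varphi_\J ,
\]
and $\dim R-|\tau|\le\#\F(\J)\le\dim R$ for every $\J$.
\item[(b)] If $\tau=0$, then there is also a Hironaka decomposition $M_U=\bigoplus_\J\C[\theta]\,\varphi_\J$.
\end{enumerate}
\end{thm}

\begin{rema}\label{rem:range}
Let $U$ be any tensor product of exterior powers of $V$ and $V^*$, with $L$ factors of dimension greater than one. It has a constituent $U_\sigma$ with $\sigma_1-\sigma_N=L$ for $\GL(V)$, or with $\sigma_1=L$ for the other groups. If this $\sigma$ satisfies \eqref{CM}, then $U$ has the form \eqref{U} with $\tau=0$. To see this, use $\Lambda^cV\cong\Lambda^{N-c}V^*\otimes\det$, and pad with factors $\Lambda^0V$ and $\Lambda^NV$. This gives the theorem in the introduction.
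\end{rema}

\begin{coro}
If $\tau=0$, then $P(M_U;t)=\sum_\J t^{\deg\J}\big/(1-t^2)^{\dim R}$, and no Stanley decomposition of $M_U$ has fewer summands than the one in Theorem~\ref{thm:main}.
\end{coro}

\begin{proof}
The series is read off from the theorem. In any Stanley decomposition, the number of summands of dimension $\dim R$ is the value at $t=1$ of $(1-t^2)^{\dim R}P(M_U;t)$.
\end{proof}

\begin{coro}\label{cor:GL}
Let $H=\GL(V)$, and let $\sigma$ satisfy \eqref{CM}. Then Theorem~\ref{thm:main}(a) gives a Stanley decomposition of $M_\sigma$ with all dimensions at least $\dim R-\sum_u(\sigma_1-\sigma_u)$.
\end{coro}

\begin{proof}
Put $\tau_u=\sigma_1-\sigma_{N+1-u}$. By \eqref{CM}, we have $0\le p-N-\sigma_1\le m-\tau_1$. Take $p-N-\sigma_1$ of the $c_d$ equal to $N$ and the others equal to $0$. Then $U=U_\sigma$.
\end{proof}

\begin{exam}[Symplectic group]
Let $H=\Sp_2$ and $\tau=0$. Disjointness forces the paths to reach $(2,1)$ and $(1,2)$. For $n=4$ and $c_2=1$, we have $J_2=\varnothing$ or $\{1,2\}$, and we obtain \eqref{introex}.

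For $n=5$ and $U=V\otimes V$, there are five path families. In four of them, each of $J_2,J_3$ is $\varnothing$ or $\{1,2\}$, and all four markings have degree $2$. In the fifth, $(J_2,J_3)=(\{1\},\{2\})$, and the markings have degrees $0,2,2,4$. Hence
\[
P(M_{V\otimes V};t)=\frac{1+18t^2+t^4}{(1-t^2)^7}.
\]
\end{exam}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $D=N+m$ for $\GL(V)$ and $\Sp(V)$, and let $D=N+m-1=n$ for $\Or(V)$. This is the last antidiagonal on which the paths lie in $\PP$. We call a state on it \emph{terminal}.

Let $\kappa\subseteq\tau$ be the shape after the tentacle rounds. Then $\mathbf L_u$ enters $\PP$ on antidiagonal $\kappa_u+N+1-u$. So the paths contain $ND-\binom N2-|\kappa|$ points of $\PP$. For $\GL(V)$, there are $\binom N2$ further points in $\F(\J)$. In all cases $\#\F(\J)=\dim R-|\kappa|$, which proves the bounds in (a).

It remains to show that the proposed bases of $M_U$ are linearly independent and have the right Hilbert series.

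\subsection*{The subspaces $W(\s)$}

Write $v_j=\sum_ux_{uj}e_u$ and $y_{ui}=v_i^*(e_u)$, so that $f_{ij}=\sum_uy_{ui}x_{uj}$. For any tuple of points $\s=((i_u,j_u))$, define a linear subspace of $W$ by
\[
W(\s):\qquad y_{ui}=0\ \text{ for } i<i_u,\qquad x_{uj}=0\ \text{ for } j<j_u\qquad(u\in[N]).
\]
Abbreviate $y_u=y_{u,i_u}$, and $x_u=x_{u,j_u}$ if $j_u\ge1$. A south or southeast step of $\mathbf L_u$ imposes $y_u=0$. An east step imposes $x_u=0$ in a body round, and imposes nothing in a tentacle round.

\begin{lemma}\label{lem:nonzero}
Let $\s$ consist of one point from each path of a marked jellyfish, none beyond antidiagonal $D$. Then $x_u$ and $y_u$ are nonzero functions on $W(\s)$.
\end{lemma}

\begin{proof}
This is clear for $\GL(V)$. Otherwise $y_{ui}=\pm x_{\bar u,n+1-i}$, where $\bar u=u$ for $\Or(V)$, and $u\mapsto\bar u$ exchanges $2a-1$ and $2a$ for $\Sp(V)$. So $W(\s)$ is the coordinate subspace with coordinates
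\begin{equation}\label{alive}
x_{uj},\qquad \max\{j_u,1\}\le j\le n+1-i_{\bar u}.
\end{equation}
The functions in question are ends of these intervals, so it suffices to see that the intervals are nonempty. They shrink along the paths, and we may therefore take $\s$ terminal. For $\Or(V)$, we then have $i_u+j_u=n+1$. For $\Sp(V)$, we have $i_u+j_u=n$, and $|i_u-i_{\bar u}|=1$ by admissibility.
\end{proof}

\begin{lemma}\label{lem:tri}
Consider a round starting from a state $\s$ and changing the shape from $\nu$ to $\bar\nu$. The following hold on $W(\s)$.
\begin{enumerate}
\item[(a)] A tentacle round sends $e_\nu$ to $\pm(\prod y_u)\,e_{\bar\nu}$, with the product over the paths stepping east.
\item[(b)] Body round $d$ sends $e_\nu\otimes e_I$ to zero unless $\epsilon_I\le\epsilon_{I_d}$, and it sends
\[
e_\nu\otimes e_{I_d}\longmapsto\pm\prod_{u\in J_d\setminus I_d}x_u\prod_{u\in I_d\setminus J_d}y_u\cdot e_{\bar\nu}.
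\]
\item[(c)] In body round $d$, let $(i,j)\in\DD_d$. Then $f_{ij}=x_uy_u$ if $(i,j)=(i_u,j_u)$, and $f_{ij}=0$ if $(i,j)$ is not in $\s$. The same holds for a terminal state, with $d=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathbf L_u$ moves in this round. Then $i_{u'}>i_u$ for $u'<u$. In a body round, also $j_{u'}>j_u$ for $u'>u$. Hence on $W(\s)$,
\[
v^*_{i_u}\in y_ue_u^*+\operatorname{span}(e^*_{u'}:u'>u),\qquad
v_{j_u}\in x_ue_u+\operatorname{span}(e_{u'}:u'<u).
\]
Substitute these expressions into the round. The leading terms give the displayed values. Every other term has weight strictly greater than $\bar\nu$, and so vanishes in $A_{\bar\nu}$. Likewise, all terms in the image of $e_\nu\otimes e_I$ have weight at least $\bar\nu+\epsilon_I-\epsilon_{I_d}$. This proves (a) and (b).

For (c), the term $y_{ui}x_{uj}$ of $f_{ij}$ vanishes unless $i\ge i_u$ and $j\ge j_u$. Every point of $\s$ is on or beyond antidiagonal $d$, so these inequalities force $(i,j)=(i_u,j_u)$.
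\end{proof}

\subsection*{Linear independence}

Let $\s$ have shape $\nu$, and let $Y$ be a vector space. Call a family of polynomial maps $\Phi:W\to\Hom(A_\nu,Y)$ \emph{independent at $\s$} if the functions $\Phi(e_\nu)|_{W(\s)}$ are linearly independent.

A \emph{move} from $\s$ is a choice of steps for the next round, with a mark in the case of a body round, that occurs in some marked jellyfish. A move $\gamma$ has an operator $T_\gamma$, as in the definition of $\varphi_\J$. It leads to a state $\s_\gamma$ of shape $\nu_\gamma$. In body round $d$, we regard $\Phi\circ T_\gamma$ as a map to $\Hom(A_\nu,\Hom(\Lambda^{c_d}V,Y))$.

\begin{lemma}\label{lem:step}
Let $\s$ precede a tentacle round or a body round $d<D$. For each move $\gamma$, let $\mathcal G_\gamma$ be a family of maps $W\to\Hom(A_{\nu_\gamma},Y)$ that is independent at $\s_\gamma$. Then the family of all maps
\[
g\cdot\Phi\circ T_\gamma\qquad(\Phi\in\mathcal G_\gamma)
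\]
is independent at $\s$. Here $g=1$ in a tentacle round. In a body round, $g$ runs over the monomials in the $f_{i_uj_u}$ of the moving paths. If $\tau=0$, we may instead let $g$ run over the monomials in the $\theta_{d,r}$, with $d$ fixed.
\end{lemma}

\begin{proof}
Suppose that there is a nontrivial relation, and consider first a body round. Among the marks that occur in the relation, choose $I$ with $\epsilon_I$ maximal, and evaluate at $e_\nu\otimes e_I$. By Lemma~\ref{lem:tri}(b), only the terms with mark $I$ remain. By (b) and (c), each of them is a scalar times $\Phi(e_{\nu_\gamma})$ times one factor for each moving path. The factor for $\mathbf L_u$ belongs to the sequence
\[
\begin{array}{lll}
1,\ x_u,\ x_uy_u,\ x_u^2y_u,\ \ldots&\text{(steps east, south, east, south, \ldots)}&\text{if }u\notin I,\\
1,\ y_u,\ x_uy_u,\ x_uy_u^2,\ \ldots&\text{(steps south, east, south, east, \ldots)}&\text{if }u\in I.
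\end{array}
\]
Its position in the sequence determines both the step of $\mathbf L_u$ and the exponent of $f_{i_uj_u}$ in $g$.

Treat the moving paths one at a time. Divide the relation by the earliest factor for $\mathbf L_u$ that occurs. This is allowed, because the factor is a nonzero polynomial on the current subspace, by Lemma~\ref{lem:nonzero}. Terms with a later factor are now divisible by $x_u$ if the earliest factor belongs to an east step, and by $y_u$ if it belongs to a south step. Advance $\mathbf L_u$ by that step and restrict to the new subspace. All terms with a later factor disappear.

After all paths are treated, we have a nontrivial relation on $W(\s_\gamma)$ among the $\Phi(e_{\nu_\gamma})$, for a single $\gamma$. This is a contradiction.

In a tentacle round, the factor for $\mathbf L_u$ is $1$ for a southeast step and $y_u$ for an east step. If the factor $1$ occurs, restrict to $y_u=0$. Otherwise divide by $y_u$. We reach the same contradiction.

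Finally, let $\tau=0$. Then exactly $\min\{d,N\}=\min\{N,\#\DD_d\}$ paths move in round $d$, and they are in distinct rows. By (c), on $W(\s)$ the $\theta_{d,r}$ are obtained from the $f_{i_uj_u}$ by an invertible Vandermonde matrix. This change of variables does not depend on $\gamma$, so it preserves independence.
\end{proof}

We start the induction at a terminal state $\s$. We claim that the $f_{ij}$ indexed by the points of $\F(\J)$ on or beyond antidiagonal $D$ are algebraically independent on $W(\s)$.
\begin{itemize}
\item For $\GL(V)$, we have $(i_u,j_u)=(p+1-u,q-N+u)$. On $W(\s)$, the matrix $(f_{i_uj_{u'}})_{u,u'}$ is the product of two generic upper triangular matrices. The functions in question are its entries with $u\le u'$, and these take arbitrary values.
\item For $\Sp(V)$, put $j=j_{2a-1}$. The paths $2a-1$ and $2a$ contribute $\pm x_{2a,j+1}x_{2a-1,j}$ and $\pm x_{2a,j+1}x_{2a-1,j+2}$. These are independent by \eqref{alive}, and different values of $a$ involve different coordinates.
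\item For $\Or(V)$, the functions are $x_1^2,\ldots,x_N^2$.
\end{itemize}
Let $g$ run over the monomials in these functions. For $\GL(V)$ and $\Sp(V)$, it follows that the family $g\Psi_\nu$ is independent at $\s$.

For $\Or(V)$, one round remains. Its steps are forced, since admissibility requires $J_D=\{u:\nu_u\text{ odd}\}$. So a move $\gamma$ is just a mark. In a relation among the maps $g\,\Psi_{\nu_\gamma}\circ T_\gamma$, evaluate at a maximal mark, as above. What remains is a nonzero monomial times a nonzero polynomial in the $x_u^2$. So this family is independent at $\s$.

For all three groups we may instead use monomials in the $\theta_{d,r}$ with $d\ge D$, again by a Vandermonde change of variables.

Now apply Lemma~\ref{lem:step} to the earlier rounds in reverse order. At the initial state, $W(\s)=W$ and $e_\tau\in\mathbb S_\tau V$. We conclude that the elements $g\varphi_\J$, with $g$ a monomial in the $f_{ij}$ for $(i,j)\in\F(\J)$, are linearly independent in $M_U$. If $\tau=0$, the same holds with $g$ a monomial in the $\theta_{d,r}$.

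\subsection*{The Hilbert series}

Both parts of the theorem now follow from the identity
\begin{equation}\label{count}
P(M_U;t)=\sum_\J\frac{t^{\deg\J}}{(1-t^2)^{\#\F(\J)}},
\end{equation}
which we prove for $0<t<1$.

Write characters of $\GL(V)$ in variables $\zeta_1,\ldots,\zeta_N$, and put $\langle g_1,\ldots,g_N\rangle=\det[g_u(\zeta_{u'})]$. For an alternating polynomial $G$, multiply $G$ by the graded character of $\Sym W$. Let $\mathcal L(G)$ be the sum, over admissible $\nu$, of the coefficients of $\prod_u\zeta_u^{\nu_u+N-u}$ in this product. The graded dual of $M_U$ is $(\Sym W\otimes X\otimes\chi^{-1})^H$. So Weyl's character formula gives
\begin{equation}\label{weyl}
P(M_U;t)=\mathcal L\Big(\langle\zeta^{\mu_1},\ldots,\zeta^{\mu_N}\rangle\prod_d\operatorname{ch}\Lambda^{c_d}V\Big).
\end{equation}

Put $\alpha=\zeta-t$ and $\beta=1-t\zeta$. Attach to a point $(i,j)$ the polynomial $\alpha^{i-1}\zeta^{1-j}$ if $j\le1$, and $\alpha^{i-1}\beta^{j-1}$ if $j\ge1$. Attach to a state the determinant of its $N$ polynomials. The determinant in \eqref{weyl} belongs to the initial state. We expand it round by round, using
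\begin{equation}\label{three}
\zeta=\alpha+t,\qquad 1=\frac{t\alpha+\beta}{1-t^2},\qquad \zeta=\frac{\alpha+t\beta}{1-t^2}.
\end{equation}

In a tentacle round, apply the first identity to each moving row. This gives a southeast step of weight $1$ and an east step of weight $t$.

In body round $d<D$, first absorb $\operatorname{ch}\Lambda^{c_d}V$ by means of
\begin{equation}\label{pieri}
\operatorname{ch}\Lambda^{c}V\cdot\langle g_1,\ldots,g_N\rangle=\sum_{\#I=c}\langle\zeta^{[1\in I]}g_1,\ldots,\zeta^{[N\in I]}g_N\rangle,
\end{equation}
where $[u\in I]$ is $1$ or $0$ according as $u\in I$ or not. Recall that $c_d=0$ as long as some path is waiting. Then apply the second identity in \eqref{three} to each moving row $u\notin I$, and the third to each row $u\in I$. Each moving path steps south or east and contributes $1/(1-t^2)$. It contributes a further factor $t$ exactly when $u\in I\mathbin\triangle J_d$.

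A determinant with two coinciding points vanishes, so only disjoint path families survive. The weights collected so far are those in \eqref{count}. It remains to evaluate $\mathcal L$ at a tuple on antidiagonal $D$ with $i_1>\cdots>i_N$. Let $\nu$ be its shape.

\subsubsection*{The general linear group}
The character of $\Sym W$ is $\prod_u(1-t/\zeta_u)^{-p}(1-t\zeta_u)^{-q}$. Hence the value of $\mathcal L$ is
\[
\det\left[\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=1}\frac{\zeta^{u'-1}\,d\zeta}{\alpha^{p+1-i_u}\beta^{q+1-j_u}}\right]_{u,u'} .
\]
The exponents in each denominator add up to $N+1$. If $i_u>p$, then row $u$ vanishes, since there is no pole inside the circle. If $j_u>q$, then row $u$ also vanishes, since there is no pole outside and the integrand is $O(\zeta^{-2})$.

Otherwise $i_u=p+1-u$ for all $u$, which says that $\nu$ is admissible. By column operations, replace $\zeta^{u'-1}$ by $\alpha^{u'-1}$. The matrix becomes triangular, with diagonal entries $(1-t^2)^{-(N+1-u)}$. The value is therefore $(1-t^2)^{-\binom{N+1}2}$. There are $\binom{N+1}2$ points of $\PP$ on or beyond antidiagonal $D$, so \eqref{count} follows.

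\subsubsection*{The symplectic group}
Here the character of $\Sym W$ is $\prod_u\beta(\zeta_u)^{-n}$. Absorbing it turns row $u$ into $g_u=\alpha^{i_u-1}/\beta^{i_u+1}$. The sum of the admissible coefficients of $\langle g_1,\ldots,g_N\rangle$ is $\Pf[\Omega(g_u,g_{u'})]$, where $\Omega(g,h)$ is the constant term of $g(\zeta)h(\zeta^{-1})(\zeta^{-1}-\zeta)$. Indeed, both sides are alternating and multilinear, and they agree on monomials with decreasing exponents.

For $r=i_u-i_{u'}\ge1$, we have
\[
\Omega(g_u,g_{u'})=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=1}\frac{\alpha^{r-2}(1-\zeta^2)}{\beta^{r+2}}\,d\zeta=
\begin{cases}(1-t^2)^{-2},&r=1,\\0,&r\ge2.\end{cases}
\]
So the Pfaffian is $(1-t^2)^{-N}$ if $i_{2a-1}=i_{2a}+1$ for all $a$, and is zero otherwise. This condition says that $\nu$ has even columns, and \eqref{count} follows.

\subsubsection*{The orthogonal group}
Absorb the character of $\Sym W$, and absorb the last factor $\operatorname{ch}\Lambda^{c_D}V$ by \eqref{pieri}. For the mark $I$, row $u$ becomes $g_u=\zeta^{[u\in I]}\alpha^{i_u-1}/\beta^{i_u}$.

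Let $A(g)$ be the sum of the coefficients of $\zeta^l$ in $g$ with $l\equiv N-1\pmod 2$, and let $B(g)$ be the sum of the other coefficients. Define a skew form by $\Omega(\zeta^l,\zeta^{l'})=A(\zeta^l)B(\zeta^{l'})$ for $l>l'$. We use the standard identity
\begin{equation}\label{pf}
\Pf[a_ub_{u'}]_{u<u'}=a_1b_2a_3b_4\cdots .
\end{equation}
Applied to monomials, it shows that the sum of the admissible coefficients of $\langle g_1,\ldots,g_N\rangle$ is $\Pf[\Omega(g_u,g_{u'})]$. For odd $N$, the matrix is bordered by a last column with entries $A(g_u)$.

By bilinearity, $A(g)B(h)-\Omega(g,h)$ is the sum of the coefficients of the negative odd powers of $\zeta$ in $g(\zeta)h(\zeta^{-1})$. For $r=i_u-i_{u'}\ge1$, the function
\[
g_u(\zeta)g_{u'}(\zeta^{-1})=\zeta^{1+[u\in I]-[u'\in I]}\,\alpha^{r-1}/\beta^{r+1}
\]
has no negative powers. Thus $\Omega(g_u,g_{u'})=A(g_u)B(g_{u'})$ for $u<u'$. By \eqref{pf}, the Pfaffian is
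\[
\prod_u\frac{g_u(1)+(-1)^{N-u}g_u(-1)}2
=\prod_u\frac12\left(\frac1{1-t}+\frac{(-1)^{[u\in I]+\nu_u}}{1+t}\right)
=\frac{t^{\#(I\triangle J_D)}}{(1-t^2)^N},
\]
where $J_D=\{u:\nu_u\text{ odd}\}$. This is the weight of the forced last round. So \eqref{count} holds, and Theorem~\ref{thm:main} is proved. \qed

\section{Irreducible types}\label{sec:irr}

Let $\sigma$ satisfy \eqref{CM}. Put $L=\sigma_1-\sigma_N$ for $\GL(V)$, and $L=\sigma_1$ otherwise. The case $L=0$ is covered by Theorem~\ref{thm:main}, so assume $L\ge1$. Put $d_0=N+m-L$.

Choose $U$ as in \eqref{U}, with $\tau=0$ and $c_d\in\{0,N\}$ for $d<d_0$, so that $U_\sigma$ is a summand of $U$. For $\Or(V)$ and $\Sp(V)$, take the last $L$ of the $c_d$ to be the column lengths of $\sigma$, and the others to be $0$. For $\GL(V)$, use the column lengths of $(\sigma_1-\sigma_{N+1-u})_u$, and take $p-N-\sigma_1$ of the earlier $c_d$ equal to $N$. Let $\pi:U\to U_\sigma$ be an equivariant projection.

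Split a marked jellyfish into its \emph{head}, consisting of the rounds before body round $d_0$, and its \emph{tail}, consisting of the last $L$ rounds. The tails that can follow a head depend only on the state $\s$ that it reaches.

\begin{thm}\label{thm:irr}
Let $H=\GL(V)$, $\Or(V)$, or $\Sp(V)$, and let $\sigma$ be as above.
\begin{enumerate}
\item[(a)] For each state $\s$ on antidiagonal $d_0$ there is a set $\mathcal B(\s)$ of tails such that
\[
M_\sigma=\bigoplus_\J\C[\theta]\,(\pi\circ\varphi_\J),
\]
summed over the marked jellyfish whose tail belongs to the corresponding $\mathcal B(\s)$. Each $\mathcal B(\s)$ is found from a linear algebra problem whose size is bounded in terms of $N$ and $L$ alone.
\item[(b)] The module $M_\sigma$ has a Stanley decomposition with all dimensions at least $\dim R-N(L+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X_0=\bigotimes_{d<d_0}\Lambda^{c_d}V$, which is one-dimensional. A head $\mathbf h$ reaching a state $\s$ of shape $\nu$ defines an equivariant map $T_{\mathbf h}:W\to\Hom(X_0,A_\nu)$. It has $e=\binom N2+N(m-L)$ points on the antidiagonals $d<d_0$.

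For a summand $U'$ of $U$, define
\[
G_\s(U')=\big\{\Phi(e_\nu)|_{W(\s)}\ :\ \Phi:W\to\Hom(A_\nu,X_0\otimes U')\text{ polynomial and equivariant}\big\}.
\]
This is a quotient of a module of covariants, so it is a finitely generated multigraded $S$-module. It is additive in $U'$. Repeated use of Lemma~\ref{lem:step} gives the following statement.
\begin{itemize}
\item[$(*)$] For each $\s$, let $\Phi$ run over lifts of a basis of $G_\s(U')$. Then the elements $g\cdot\Phi\circ T_{\mathbf h}$ of $M_{U'}$ are linearly independent. Here $g$ runs either over the monomials in the $e$ functions $f_{ij}$ on $\mathbf h$, or over the monomials in the $\theta_{d,r}$ with $d<d_0$.
\end{itemize}
Hence, coefficient by coefficient,
\begin{equation}\label{ineq}
P(M_{U'};t)\ \ge\ \sum_{\mathbf h}\frac{t^{\deg T_{\mathbf h}}}{(1-t^2)^e}\,P(G_{\s(\mathbf h)}(U');t).
\end{equation}

Let $\Theta=\C[\theta_{d,r}:d\ge d_0]$. By Section~\ref{sec:proof}, the tails at $\s$ generate a free $\Theta$-submodule of $G_\s(U)$. By \eqref{count}, these submodules already give equality in \eqref{ineq} for $U'=U$. So $G_\s(U)$ is free on the tails, and equality holds for $U$. Both sides of \eqref{ineq} are additive in $U'$, so equality holds for every summand of $U$. Thus $(*)$ describes bases of $M_\sigma$.

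The module $G_\s(U_\sigma)=\pi G_\s(U)$ is a graded summand of a free $\Theta$-module, and so is free. Let $\mathcal B(\s)$ be any set of tails whose projections form a basis of $G_\s(U_\sigma)\otimes_\Theta\C$. By Nakayama's lemma, these projections are a $\Theta$-basis, and $(*)$ gives the decomposition in (a). There are at most $4^{NL}$ tails. Each is an explicit polynomial map of degree at most $NL$ on $W(\s)$, and $\dim W(\s)\le N(N+L+1)$. This bounds the size of the problem.

For $\GL(V)$, part (b) follows from Corollary~\ref{cor:GL}. For the other groups, take a multigraded presentation of $G_\s(U_\sigma)$ over $S$ and a Gr\"obner basis of its relations. Its standard monomials can be partitioned into finitely many Stanley spaces. These involve no variable from the antidiagonals $d<d_0$, since such variables vanish on $W(\s)$. By $(*)$, adjoining the $e$ variables of each head gives a Stanley decomposition of $M_\sigma$. Finally, $\dim R-e$ is $NL$ for $\Or(V)$ and $N(L+1)$ for $\Sp(V)$.
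\end{proof}

\begin{rema}\label{rem:obstruction}
Let $H=\GL_2$, $p=q=3$, and $\sigma=(1,-1)$. Then $M_\sigma$ is Cohen--Macaulay of dimension $8$, and Corollary~\ref{cor:GL} produces Stanley spaces of dimensions $7$ and $8$.

The minimal presentation has generators $\C^3\otimes\C^3$ and linear relations $\Lambda^2\C^3\otimes\Lambda^2\C^3$. By equivariance, its matrix in weight bases is the Hessian of $\det(z_{ij})$. The determinant of this Hessian is $\pm2\det(z_{ij})^3$.

If a term order put the nine leading terms of the relations on nine different generators, this determinant would have leading coefficient $\pm1$. So two of them share a generator, and the standard monomials on that generator involve at most seven variables. Thus no partition of these standard monomials attains the depth. This does not exclude decompositions of another kind.
\end{rema}

\section{Beyond the Cohen--Macaulay range}\label{sec:depth}

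We now drop \eqref{range}. For a partition $\lambda$ and an integer $a$, put $w=w(\lambda,a)$ and
\[
E(\lambda,a;V)=\bigotimes_{j=1}^{w}\Lambda^{\lambda'_j}V\ \otimes\ \bigotimes_{i=1}^{w-a}\Sym^{\max\{\lambda_i-w,\,0\}}V .
\]
The definition of $w$ gives $w\ge a$ and $\lambda'_{w+1}\le w-a$. So the first $w$ columns and the first $w-a$ rows cover $\lambda$. By Pieri's rule, $\mathbb S_\lambda V$ is a summand of $E(\lambda,a;V)$. Hence $U_\sigma$ is a summand of
\[
U^\sigma=\begin{cases}E(\sigma^+,p-N;V)\otimes E(\sigma^-,q-N;V^*),&H=\GL(V),\\ E(\sigma,m;V),&H=\Or(V),\ \Sp(V).\end{cases}
\]

Form $\widetilde W$ by adjoining to $W$ one covector for each factor $\Sym^kV$ of $U^\sigma$, and one vector for each factor $\Sym^kV^*$. Factors with $k=0$ are included. Call $k$ the \emph{required degree} of this new argument. For $\Or(V)$ and $\Sp(V)$, we identify covectors with vectors. Let $U_0$ be the product of the exterior factors of $U^\sigma$. We regard $\PP$ as the subset of $\widetilde\PP$ indexing the contractions of the old arguments.

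For $\widetilde W$ we have $\tilde p=N+w^+$ and $\tilde q=N+w^-$, or $\tilde m=w$. So Theorem~\ref{thm:main} applies to $\widetilde W$ and $U_0$, with $\tau=0$. The one exception is $H=\Or(V)$ with $w=0$. There $U_0$ is trivial and $\C[\widetilde W]^H$ is a polynomial ring, and we use a single $\J$, with $\F(\J)=\widetilde\PP$ and $\varphi_\J=1$.

\begin{thm}\label{thm:depth}
Let $p,q$ or $n$ be arbitrary, and suppose that $M_\sigma\ne0$. Then $\dep M_{U^\sigma}=\dep M_\sigma$, and there is a Stanley decomposition
\[
M_{U^\sigma}=\bigoplus_{(\J,g)}\C[f_{ij}:(i,j)\in\F(\J)\cap\PP]\;g\,\varphi_\J
\]
in which every summand has dimension at least $\dep M_\sigma$. Here $\J$ runs over the marked jellyfish for $\widetilde W$ and $U_0$. For each $\J$, the factor $g$ runs over those monomials in the $f_{ij}$, $(i,j)\in\F(\J)\setminus\PP$, for which $g\varphi_\J$ has the required degree in each new argument.
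\end{thm}

\begin{proof}
Let $\widetilde M$ be the module of covariants for $\widetilde W$ of type $U_0$. Its component with the required degrees in the new arguments is $M_{U^\sigma}$. Taking this component in Theorem~\ref{thm:main}(a) gives the displayed sum. The sum is finite, because each $f_{ij}$ outside $\PP$ has positive degree in a new argument.

Put $c=\#\widetilde\PP-\dim\C[\widetilde W]^H$. This number is $w^+w^-$, $\binom w2$, or $\binom{w+1}2$ in the three cases. So $c=\pd_SM_\sigma$ by Proposition~\ref{prop:pd}. Each $\F(\J)$ omits exactly $c$ points of $\widetilde\PP$, and therefore
\[
\#(\F(\J)\cap\PP)\ \ge\ \#\PP-c\ =\ \dep M_\sigma .
\]

Finally, $\widetilde M$ is Cohen--Macaulay by Theorem~\ref{thm:main}(b). So it has a multigraded free resolution of length $c$ over $\C[z_{ij}:(i,j)\in\widetilde\PP]$. The component of this resolution in the required degrees is a free resolution of $M_{U^\sigma}$ over $S$. Hence $\pd_SM_{U^\sigma}\le c$. Equality holds because $M_\sigma$ is a summand, and so the two depths agree.
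\end{proof}

\end{document}
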